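\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\V}{\mathbf{V}}
\newcommand{\sV}{s\mathbf{V}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\diag}{diag}

\title{\Large Spectra and Sheaf Representations\\ of Algebras with a Polynomial Identity}
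\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A commutative ring is, functorially, the ring of global sections of a sheaf of local rings.
Coste's theory of spectra describes what such a representation should look like for other algebraic structures, but does not say when one exists.
We answer this question for varieties of associative algebras over an infinite field: a non-trivial theory of spectra exists exactly when the variety satisfies a polynomial identity.
Given an identity of degree $d$, we attach to each algebra $A$ a spectral space with a sheaf of simplicial algebras, functorially for all homomorphisms.
The components $\pi_0$ of the stalks are semilocal localizations of $A$ of length at most $d/2$, and the derived global sections recover $A$.
We find the exact bound on the length, and we determine when ordinary sheaves suffice.
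For the variety of all algebras, every functorial spectrum with epimorphic stalks is trivial.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}
The Zariski spectrum is functorial for all homomorphisms, its stalks are local rings obtained by localization, and its global sections give back the ring.
Cole \cite{Cole} and Coste \cite{Coste} built a general theory on this example.
A \textit{Coste context} consists of a theory of algebras, a class of ``local'' algebras, and a class of ``localization maps.''
It determines a spectrum functor, and it is called \textit{standard} if every algebra is recovered from its spectrum by taking global sections.
Aratake \cite{Ara} developed the theory for \textit{spatial} contexts, where the localization maps are epimorphisms and the spectra are topological spaces.
He gave full proofs of Coste's criteria for standardness, and proved that the associated categories of modelled spaces are complete and cocomplete.
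These results start from a given context.
They leave open which algebraic theories have a non-trivial one.

The oldest instance of this question concerns noncommutative rings.
Cohn's field spectrum \cite{Cohn} is functorial, but it is empty for matrix rings.
For algebras with a polynomial identity, Van Oystaeyen and Verschoren \cite{VV} constructed structure sheaves on the prime spectrum.
That space is functorial only for special homomorphisms, such as Procesi's extensions \cite{Procesi}; a general homomorphism induces a correspondence \cite{AS}.
Kapranov \cite{Kap} obtained a complete theory for algebras that are nilpotent thickenings of commutative ones.
Bambozzi, Capoferri and Murro \cite{BCM} obtain a duality for all rings by working with pre-ringed sites, where no sheaf condition is required.
There are also obstructions.
Reyes \cite{Rey12} showed that every functor extending the Zariski spectrum to all rings sends $M_3(\mathbb{C})$ to the empty set, and related results hold for ringed toposes and for sites \cite{BH,Rey14}.

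In this paper, we settle the question for varieties $\V$ of associative algebras over an infinite field $k$.
An $N\times N$ matrix has at most $N$ eigenvalues.
We therefore fix distinct scalars $a_0,\dots,a_N$, and replace the axiom ``$u$ or $u-1$ is invertible'' by
\[ \text{``one of $u-a_0,\dots,u-a_N$ is invertible.''} \]
In the presence of an identity, this axiom defines the semilocal algebras of length at most $N$.
It gives a spatial Coste context, whose spectrum we denote by $\Spec_N$.
The points of $\Spec_N(A)$ come from finite sets of prime ideals of $A$.
Write $\UT_m$ for the algebra of upper triangular $m\times m$ matrices over $k$. We prove the following.
\begin{itemize}
	\item If $\UT_{N+1}\notin\V$, then $\Spec_N(A)$ carries a functorial sheaf of simplicial algebras $\OO_A$, obtained by derived localization, and
	\[ A \simeq R\Gamma(\Spec_N(A),\OO_A) \qquad\text{for every } A\in\V. \]
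	The condition on $N$ is also necessary for the sheaf property (Theorem \ref{thm:main}).
	It holds for $N=\lfloor d/2\rfloor$ whenever $\V$ satisfies an identity of degree $d$.
	\item The context is standard in Coste's original sense if and only if, in addition, $\V$ omits one specific five-dimensional algebra (Theorem \ref{thm:standard}).
	In particular, derived localization cannot be avoided once $\V$ contains the $2\times 2$ matrices.
	\item If $\V$ satisfies no identity, then in any functorial spectrum with epimorphic stalks, not all zero, each non-zero algebra is one of its own stalks (Theorem \ref{thm:nogo}).
\end{itemize}
Together, these results say that a variety has a non-trivial theory of spectra exactly when it satisfies a polynomial identity (Theorem \ref{thm:dichotomy}).
There is no conflict with Reyes's theorem, because for $N\geq 2$ the functor $\Spec_N$ does not restrict to the Zariski spectrum on commutative algebras.

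Several ideas in the proof are borrowed.
Our coverings are algebraic versions of those in the manifold calculus of Weiss \cite{Weiss}, where any $N$ points must lie in a common member, and our descent argument is the vanishing of a cross-effect, as in that calculus.
Derived localization of noncommutative rings goes back to Dwyer \cite{Dwyer}; see also \cite{BCL}.
Bambozzi and Kremnizer \cite{BK} used derived localization to repair a failure of the sheaf property for Banach rings.
Letting an element act on a multilinear polynomial by substitution is a technique of Razmyslov and Zubrilin \cite{KR}.
The fact that connects these ideas is that a polynomial identity bounds the number of distinct eigenvalues along a non-zero monomial (Lemma \ref{lem:support}).

In \S\ref{sec:review}, we recall what we need about Coste contexts and polynomial identities.
In \S\ref{sec:contexts}, we introduce the semilocal contexts and describe the points of their spectra.
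The eigenvalue bound is proved in \S\ref{sec:support}, and we deduce the sheaf representation from it in \S\ref{sec:descent}.
Standardness is the subject of \S\ref{sec:standard}.
In \S\ref{sec:nogo}, we treat the variety of all algebras and assemble the final theorem.
Simplicial algebras are used only from \S\ref{sec:descent} on.

\paragraph{Notations and conventions}
Throughout, $k$ is an infinite field.
Algebras are associative and unital $k$-algebras, and homomorphisms preserve $1$.
A \textit{variety} is a class of algebras that is defined by polynomial identities and contains $k$.
It is \textit{proper} if it is not the class of all algebras.
We write $J(A)$ for the Jacobson radical, $E_{ij}$ for matrix units, and $[N]=\{0,\dots,N\}$.
For a commutative ring $R$, we write $\mathcal{D}(R)$ for its derived $\infty$-category.

\section{Review of Spectra and Identities}\label{sec:review}

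\subsection{Spatial Coste Contexts}
Let $(T_0,T,\Lambda)$ be a spatial Coste context \cite[\S\S1.3, 2.1]{Ara}.
Thus $T_0$ is a cartesian theory, and $\Lambda$ is a set of epimorphisms between finitely presented $T_0$-models.
Each additional axiom of $T$ says that every homomorphism out of a certain finitely presented model extends along one of finitely many members of $\Lambda$.
A homomorphism is \textit{admissible} if it has the unique right lifting property with respect to $\Lambda$.

For a $T_0$-model $A$, let $\Loc(A)$ be the set of isomorphism classes of maps $\lambda\colon A\to A_\lambda$ that are finite composites of pushouts of members of $\Lambda$.
It is a join-semilattice, denoted by $\mathcal{V}_A$ in \cite{Ara}.
An axiom of $T$, together with a tuple of $A_\lambda$ satisfying its premise, yields by pushout a finite family $\{\lambda\to\mu_i\}_i$.
We call these families the \textit{basic coverings}.
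They are stable under joins with any $\nu\geq\lambda$.
The space $\Spec(A)$ consists of the ideals $I\subseteq\Loc(A)$ for which $A_I:=\varinjlim_{\lambda\in I}A_\lambda$ is a $T$-model.
Its basic open sets are $D_\lambda=\{I : \lambda\in I\}$.

\begin{Prop}[\cite{Coste}, {\cite[\S\S2--5]{Ara}}]\label{prop:coste}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
	\item $\Spec(A)$ is a spectral space. The map $\lambda\mapsto D_\lambda$ identifies sheaves on $\Spec(A)$ with sheaves on $\Loc(A)^{\op}$ for the topology generated by the basic coverings.
	The structure sheaf is the sheafification of $\lambda\mapsto A_\lambda$, and its stalk at $I$ is $A_I$.
	\item A homomorphism from $A$ to a $T$-model $B$ factors as $A\to A_I\to B$, with the second map admissible, for a unique point $I$.
	\item The category of $T$-modelled spaces and admissible morphisms is complete and cocomplete, and $\Spec$ is right adjoint to its global section functor.
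	\item The map from $A$ to the global sections of the structure sheaf is an isomorphism for all $A$ if and only if $\lambda\mapsto A_\lambda$ is a sheaf for all $A$.
	In this case, the context is called \textit{standard}.
\end{enumerate}
\end{Prop}

\subsection{Polynomial Identities}
Let $\V$ be a variety, $T_\V$ its equational theory, and $F(S)$ its free algebra on a set $S$.
We use the following classical facts \cite[Chapters 1 and 2]{Rowen}.
Since $k$ is infinite, $F(t)=k[t]$, the algebra $F(S)$ is graded by the degree in each generator, and $A\otimes_kK\in\V$ whenever $A\in\V$ and $K$ is commutative.

Suppose that $\V$ is proper.
By Kaplansky's theorem, a primitive algebra in $\V$ is simple and finite-dimensional over its center.
By the Posner--Rowen theorem, inverting the non-zero central elements of a prime algebra $A\in\V$ gives such a simple algebra $\Frac(A)$.
The length of $\Frac(A)$ as a module over itself is the \textit{Goldie rank} of $A$.

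The algebra $\UT_m$ satisfies no identity of degree less than $2m$, as one sees by evaluating a multilinear identity on the staircase $E_{11},E_{12},E_{22},E_{23},\dots$.
Hence
\begin{equation}\label{eq:degree}
	\text{if $\V$ satisfies an identity of degree $d$, then $\UT_{\lfloor d/2\rfloor+1}\notin\V$.}
\end{equation}
We also need the five-dimensional algebra
\[ \DD:=\{\,x\in\UT_3 : x_{11}=x_{33}\,\}. \]
It has a basis $e_0,e_1,u,v,uv$, where $e_0=E_{11}+E_{33}$, $e_1=E_{22}$, $u=E_{12}$ and $v=E_{23}$. Note that $vu=0$.

\begin{Lem}\label{lem:detect}
Let $B\in\V$.
\begin{enumerate}[label=(\arabic*)]
	\item Suppose that $e_0,\dots,e_m\in B$ are orthogonal idempotents, that $u_s\in e_{s-1}Be_s$, and that $u_1\cdots u_m\neq0$. Then $\UT_{m+1}\in\V$.
	\item Suppose that $B$ is $\mathbb{N}$-graded and that $e_0,e_1$ are orthogonal idempotents of degree zero.
	If $u\in e_0Be_1$ and $v\in e_1Be_0$ are homogeneous of positive degree and $uv\neq0$, then $\DD\in\V$.
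\end{enumerate}
\end{Lem}
\begin{proof}
If a subspace $S\subseteq B$ is closed under multiplication and has its own unit, then $S$ is a quotient of the subalgebra $k+S$, so $S\in\V$.

(1) The idempotents $e_s$ and the products $u_su_{s+1}\cdots u_{s'}$ are non-zero and lie in distinct spaces $e_iBe_j$. They span a copy of $\UT_{m+1}$.

(2) The elements $e_0,e_1$ and the non-zero alternating words in $u,v$ are linearly independent, since those in the same space $e_iBe_j$ have distinct degrees.
They span an algebra in $\V$. The words containing $vu$ span an ideal of it, with quotient $\DD$.
\end{proof}

\section{Semilocal Contexts and Their Spectra}\label{sec:contexts}
From now on, we fix a variety $\V$, an integer $N\geq1$, and distinct scalars $a_0,\dots,a_N\in k$.

\subsection{The Contexts}

\begin{Def}
Let $\psi_i(u,v)$ be the formula $(u-a_i)v=1\land v(u-a_i)=1$, and put $\Lambda=\{(u=u,\psi_i) : i\in[N]\}$.
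Let $T_N$ be obtained from $T_\V$ by adding the axioms
\[ 0=1\vdash\bot,\qquad u=u\vdash\bigvee_{i\in[N]}\exists v\,\psi_i(u,v). \]
We call $(T_\V,T_N,\Lambda)$ the \textbf{$N$-th semilocal context}, and write $\Spec_N$ for its spectrum.
\end{Def}

This context is spatial, because inverses are unique.
Its admissible homomorphisms are those that reflect units.
An element of $\Loc(A)$ is obtained by adjoining an inverse finitely many times, each time freely in $\V$.
The basic coverings of $\lambda$ are the families
\[ \{\,A_\lambda\to A_\lambda[(x-a_i)^{-1}]\,\}_{i\in[N]}\qquad(x\in A_\lambda), \]
together with the empty family if $A_\lambda=0$.

Recall that $A$ is \textit{semilocal} if $A/J(A)$ is semisimple. By its \textit{length} we mean the length of $A/J(A)$.

\begin{Lem}\label{lem:models}
A $T_N$-model has no $N+1$ non-zero orthogonal idempotents.
If $\V$ is proper, the $T_N$-models are exactly the non-zero semilocal algebras in $\V$ of length at most $N$.
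\end{Lem}
\begin{proof}
If $e_0,\dots,e_N$ are such idempotents and $x=\sum a_ie_i$, then $(x-a_i)e_i=0$ for every $i$. This proves the first assertion.

Let $A$ be semilocal of length at most $N$, and let $x\in A$.
The kernels of left multiplication by the $x-a_i$ on $A/J(A)$ are right ideals whose sum is direct.
So one of them vanishes, and the corresponding $x-a_i$ is a unit.

Conversely, let $A$ be a $T_N$-model.
Its primitive quotients are simple Artinian.
By the Chinese remainder theorem, $A$ maps onto the product of any finitely many of them.
A non-zero quotient of $A$ is again a $T_N$-model, so this product has length at most $N$.
Hence there are finitely many primitive ideals, and $A/J(A)$ is semisimple of length at most $N$.
\end{proof}

In particular, for proper $\V$ the spectrum does not depend on the scalars $a_i$.
Proposition \ref{prop:coste}(3) shows that the spaces with a sheaf of $\V$-algebras whose stalks are non-zero and semilocal of length at most $N$ form a complete and cocomplete category, under morphisms reflecting units.

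\subsection{Points of the Spectra}
Assume that $\V$ is proper.
Let $\Phi$ be a non-empty finite set of prime ideals of $A\in\V$ such that the Goldie ranks of the $A/P$, for $P\in\Phi$, add up to at most $N$.
Then $\prod_{P\in\Phi}\Frac(A/P)$ is a $T_N$-model, and Proposition \ref{prop:coste}(2) gives a point $I_\Phi\in\Spec_N(A)$.

\begin{Prop}\label{prop:points}
Every point of $\Spec_N(A)$ is of the form $I_\Phi$.
\end{Prop}
\begin{proof}
Let $I$ be a point, and write $A_I/J(A_I)=\prod_jR_j$ with $R_j$ simple with center $Z_j$.
Call a subalgebra \textit{full} if its inclusion reflects units.
Since $A_I$ is generated from $A$ by repeated inversion, no proper full subalgebra of a quotient of $A_I$ contains the image of $A$.
Note also that a subalgebra of $R_j$ which is finite-dimensional over a subfield of $Z_j$ is full.

Let $A/P_j$ be the image of $A$ in $R_j$.
Its $Z_j$-span is full, hence equal to $R_j$.
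It follows that $P_j$ is prime and that the center of $A/P_j$ lies in $Z_j$.
So $\Frac(A/P_j)$ is a full subalgebra of $R_j$, and it equals $R_j$.
The $P_j$ are distinct. Otherwise $A$ would map into the graph of an isomorphism $R_j\cong R_{j'}$, which is a proper full subalgebra of $R_j\times R_{j'}$.
Finally, $A_I\to\prod_jR_j$ reflects units, so $I=I_\Phi$ for $\Phi=\{P_j\}_j$.
\end{proof}

\begin{Expl}
For commutative $A$, the points of $\Spec_N(A)$ are the non-empty sets $\Phi$ of at most $N$ pairwise incomparable primes.
The stalk at $\Phi$ is the localization at the complement of $\bigcup\Phi$.
For $N=1$ this is the Zariski spectrum.
On the other hand, if $M_N(k)\in\V$, then $\Spec_N(M_N(k))$ is a single point with stalk $M_N(k)$.
\end{Expl}

\section{Supports of Multilinear Polynomials}\label{sec:support}
Put $C=k[t]$ and $E=C\otimes_kC=k[l,r]$.
A $C$-bimodule is an $E$-module, with $l$ and $r$ acting as left and right multiplication by $t$.

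For $n\geq1$, let $P_n\subseteq F(t,y_1,\dots,y_n)$ be the part of degree one in each $y_j$ and of arbitrary degree in $t$.
It is a module over the polynomial ring
\[ E_n:=k[l_1,r_1,\dots,l_n,r_n,L,R]. \]
Here $l_j$ and $r_j$ act by the substitutions $y_j\mapsto ty_j$ and $y_j\mapsto y_jt$, while $L$ and $R$ act by left and right multiplication by $t$.
This module is generated by the $n!$ monomials $y_{\sigma(1)}\cdots y_{\sigma(n)}$.

\begin{Lem}\label{lem:support}
Let $(b_1,c_1,\dots,b_n,c_n,b,c)$ be a point of the support of $P_n$, with coordinates in a field $K\supseteq k$.
\begin{enumerate}[label=(\arabic*)]
	\item If $\UT_{N+1}\notin\V$, then its coordinates take at most $N$ distinct values.
	\item If $\DD\notin\V$, then each coordinate is equal to $b$ or to $c$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $q\in K[t]$ be the product of the polynomials $t-w$, where $w$ runs through the distinct values of the $b_j$ and $c_j$. Put
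\[ B=\bigl(F(t,y_1,\dots,y_n)\otimes_kK\bigr)\big/\bigl((t-b_j)y_j,\ y_j(t-c_j),\ q(t)\bigr)_{j}. \]
This algebra belongs to $\V$, and it is graded by the degrees in the $y_j$.
The first two families of relations imply $q(t)y_j=y_jq(t)=0$, so the last relation affects only degree zero.
Hence the multilinear part of $B$ is the quotient of $P_n\otimes_kK$ by the operators $l_j-b_j$ and $r_j-c_j$.
It is spanned over $K$ by the monomials $y_{\sigma(1)}\cdots y_{\sigma(n)}$, and $L,R$ act on each of them by scalars.

By Nakayama's lemma, the further quotient by $L-b$ and $R-c$ is non-zero.
So, after renumbering, we have $y_1\cdots y_n\neq0$ in $B$, with $b_1=b$ and $c_n=c$.
Let $e_w\in K[t]/(q)$ be the primitive idempotent corresponding to the root $w$.
Then $y_j\in e_{b_j}Be_{c_j}$, and therefore $c_j=b_{j+1}$ for $j<n$.
Put $w_0=b$ and $w_j=c_j$.
The sequence $w_0,\dots,w_n$ contains every coordinate of our point.
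For $i<j$, the word $y_{i+1}\cdots y_j$ lies in $e_{w_i}Be_{w_j}$.

(1) Suppose that $w_{i_0},\dots,w_{i_N}$ are distinct, with $i_0<\dots<i_N$.
Let $u_s=y_{i_{s-1}+1}\cdots y_{i_s}$.
The product $u_1\cdots u_N$ is a subword of $y_1\cdots y_n$, so it is non-zero.
Lemma \ref{lem:detect}(1) gives $\UT_{N+1}\in\V$.

(2) Suppose that $w_i\notin\{b,c\}$, and put $u=y_1\cdots y_i$ and $v=y_{i+1}\cdots y_n$.
If $b\neq c$, Lemma \ref{lem:detect}(1) gives $\UT_3\in\V$, and hence $\DD\in\V$.
If $b=c$, Lemma \ref{lem:detect}(2) gives $\DD\in\V$.
\end{proof}

We need to apply this bound to polynomials that are not multilinear.
For a free $E$-module $M$, let $\TT(M)$ be the largest quotient in $\V$ of the tensor algebra of the bimodule $M$ over $C$.
It is the free $\V$-algebra on $t$ and a basis of $M$, and it is functorial in $M$.
For a direct sum of free modules there is a natural decomposition by multidegree:
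\[ \TT(M_1\oplus\dots\oplus M_s)=\bigoplus_{\mathbf{d}\in\mathbb{N}^s}\TT_{\mathbf{d}}(M_1,\dots,M_s). \]

Fix $\mathbf{d}$ with sum $n\geq1$, and divide $\{1,\dots,n\}$ into blocks $\beta_1,\dots,\beta_s$ of sizes $d_1,\dots,d_s$.
For $g_1,\dots,g_s,g\in E$, put
\[ [g_1,\dots,g_s;g]:=g(L,R)\prod_{\alpha=1}^s\prod_{j\in\beta_\alpha}g_\alpha(l_j,r_j)\ \in E_n. \]
These elements are closed under multiplication, so they span a subalgebra $\Theta_{\mathbf{d}}\subseteq E_n$.

\begin{Lem}\label{lem:operators}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
	\item $\TT_{\mathbf{d}}(M_1,\dots,M_s)$ is a $\Theta_{\mathbf{d}}$-module, naturally in the $M_\alpha$.
	The element $[g_1,\dots,g_s;g]$ acts as $\TT(g_1\oplus\dots\oplus g_s)$, followed by the action of $g$ on the bimodule $\TT_{\mathbf{d}}$.
	\item Let $f,f_1,\dots,f_m\in\Theta_{\mathbf{d}}$. Suppose that $f$ vanishes at every point of the support of $P_n$ at which all the $f_i$ vanish.
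	Then there are $h_i\in\Theta_{\mathbf{d}}$ and $\nu\geq1$ such that $f^\nu-\sum h_if_i$ acts as zero on $\TT_{\mathbf{d}}(M_1,\dots,M_s)$ for all $M_1,\dots,M_s$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The space $\TT_{\mathbf{d}}$ is spanned by the values $w(t,m_1,\dots,m_n)$, where $w\in P_n$ and $m_j\in M_\alpha$ for $j\in\beta_\alpha$.
The operator prescribed for $\theta=[g_1,\dots,g_s;g]$ sends this value to $(\theta w)(t,m_1,\dots,m_n)$.
So every linear relation among these $\theta$ holds among the operators, and the action is well-defined.
It is natural because multiplication by $g_\alpha$ commutes with all maps of $E$-modules.
The same formula shows that $\Theta_{\mathbf{d}}\cap\ann(P_n)$ acts as zero.

(2) The value of the polynomial $\prod_{j\in\beta_\alpha}(X-l_j)$ at any $X\in k$ lies in $\Theta_{\mathbf{d}}$.
By interpolation, so do its coefficients.
The same holds for the $r_j$, and $L,R\in\Theta_{\mathbf{d}}$.
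Thus $E_n$ is integral over $\Theta_{\mathbf{d}}$.
By lying over, each prime of $\overline{\Theta}=\Theta_{\mathbf{d}}/(\Theta_{\mathbf{d}}\cap\ann(P_n))$ comes from a point of the support of $P_n$.
Hence $f$ lies in the radical of the ideal $(f_1,\dots,f_m)$ of $\overline{\Theta}$.
\end{proof}

\section{Sheaf Representations}\label{sec:descent}

\subsection{Derived Localizations}
Let $\sV$ be the $\infty$-category of simplicial $\V$-algebras, with weak equivalences inverted.
We use the following facts from \cite[\S\S5.5.8, 5.5.9]{HTT}.
It is presentable, and it is generated under sifted colimits by the free algebras, whose coproducts are the ordinary ones.
The forgetful functor to $\mathcal{D}(k)$ is conservative and preserves sifted colimits.
The functor $\pi_0$ is left adjoint to the inclusion $\V\subseteq\sV$.

Since $C=F(t)$ is free, an object of $C\downarrow\sV$ is a simplicial algebra $A$ with a chosen vertex $x$.
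Every such object is a sifted colimit of free objects $F(t,Y)$ with $x=t$.
The forgetful functor $C\downarrow\sV\to\mathcal{D}(E)$ preserves sifted colimits.

For $a\in k$, let $Q_a$ be the pushout in $C\downarrow\sV$ of
\[ F(t,y,y')\longleftarrow F(t,z,z')\longrightarrow C. \]
The left map sends $z\mapsto y(t-a)-1$ and $z'\mapsto(t-a)y'-1$, and the right map sends $z$ and $z'$ to $0$.
For $(A,x)$ in $C\downarrow\sV$, put $A[(x-a)^{-1}]^{\LL}:=A\amalg_CQ_a$.

\begin{Lem}\label{lem:universal}
Let $A\in\sV$ and $\lambda\in\Loc(\pi_0A)$.
There is a map $A\to A^{\LL}_\lambda$ such that, for every $B\in\sV$, the map
\[ \Map(A^{\LL}_\lambda,B)\to\Map(A,B) \]
is the inclusion of the components on which $\pi_0A\to\pi_0B$ factors through $\lambda$.
We have $\pi_0A^{\LL}_\lambda=(\pi_0A)_\lambda$.
If $\lambda$ inverts the single element $x-a$, then $A^{\LL}_\lambda=A[(x-a)^{-1}]^{\LL}$.
\end{Lem}
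\begin{proof}
For $(B,x)$ in $C\downarrow\sV$, the space of maps $Q_a\to B$ under $C$ is the product of the homotopy fibers over $1$ of right and left multiplication by $x-a$ on $B$.
It is empty unless $x-a$ is a unit of $\pi_0B$.
If $x-a$ is a unit, both multiplications are bijective on the $\pi_0B$-bimodules $\pi_jB$, and the space is contractible.
This proves the universal property for a single element.
Taking $B$ discrete identifies $\pi_0$.
The general case follows by induction on the number of inverted elements.
\end{proof}

The maps $A\to A^{\LL}_\lambda$ are epimorphisms in $\sV$.
By their universal property, they form a poset under $A$ isomorphic to $\Loc(\pi_0A)$, and joins are given by pushouts.
In particular, $\lambda\mapsto A^{\LL}_\lambda$ is a functor.

\subsection{The Descent Theorem}
For $(A,x)$ in $C\downarrow\sV$ and $S\subseteq[N]$, let $A^S$ be the coproduct under $C$ of $A$ and the $Q_{a_i}$ with $i\in S$.
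This is the derived localization of $A$ at the elements $x-a_i$ for $i\in S$.
We obtain a cube $S\mapsto A^S$ with $A^{\varnothing}=A$.
Put $g_i=(l-a_i)(r-a_i)\in E$.

\begin{Lem}\label{lem:filtration}
Let $A=F(t,Y)$ and $x=t$.
The cube $S\mapsto A^S$ of simplicial $E$-modules has an exhaustive increasing filtration, starting with the constant cube $A$, whose associated graded is
\[ S\longmapsto\TT\Bigl(M_*\oplus\bigoplus_{i\in S}M_i\Bigr). \]
Here $M_*$ is the free $E$-module on $Y$, and each $M_i$ is a degreewise free simplicial $E$-module on which $g_i$ is homotopic to zero.
\end{Lem}
\begin{proof}
We compute the pushouts defining $A^S$ by the two-sided bar construction.
In simplicial degree $m$, it is the free algebra on $t$, $Y$, and the variables
\[ y_i,\ y'_i,\ z_{i,1},\dots,z_{i,m},\ z'_{i,1},\dots,z'_{i,m}\qquad(i\in S). \]
We say that these last variables have \textit{color} $i$.
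All faces and degeneracies fix $t$, $Y$, $y_i$ and $y'_i$.
The first face sends
\[ z_{i,1}\mapsto y_i(t-a_i)-1,\qquad z'_{i,1}\mapsto(t-a_i)y'_i-1, \]
and the last face sends $z_{i,m}$ and $z'_{i,m}$ to $0$.
In every other case, a variable $z$ or $z'$ goes to a variable of the same kind and color.

Filter by the total degree in the colored variables.
On the associated graded, the simplicial operators are given by the same formulas without the constants $-1$.
These formulas define a simplicial $E$-module $M_i$, free in each degree on the variables of color $i$, and the associated graded has the stated form.
The normalized chain complex of $M_i$ is
\[ E^2\xrightarrow{\ \diag(r-a_i,\ l-a_i)\ }E^2. \]
Multiplication by $g_i$ on this complex is null-homotopic.
Under the Dold--Kan correspondence, chain homotopies give simplicial homotopies \cite[Theorem 8.4.1]{Weibel}.
\end{proof}

Consider a multidegree $\mathbf{d}=(d_*,d_0,\dots,d_N)$ with $d_i\geq1$, and the simplicial vector space $\TT_{\mathbf{d}}=\TT_{\mathbf{d}}(M_*,M_0,\dots,M_N)$.
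Let
\[ p_i:=\prod_{j\in\beta_i}(l_j-a_i)(r_j-a_i)\ \in\Theta_{\mathbf{d}}. \]
This element acts as the map induced by $g_i$ on $M_i$ and by the identity on the other arguments.
A functor applied degreewise preserves simplicial homotopies.
So $p_i$ is homotopic to the map induced by $0\colon M_i\to M_i$, which is zero because $d_i\geq1$.
Therefore
\begin{equation}\label{eq:null}
	p_i \text{ acts as zero on } \pi_*\TT_{\mathbf{d}} \text{ whenever } d_i\geq1.
\end{equation}

\begin{Thm}[Descent theorem]\label{thm:descent}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
	\item $\UT_{N+1}\notin\V$.
	\item For every $(A,x)$ in $C\downarrow\sV$, the map $A\to\varprojlim_{\varnothing\neq S\subseteq[N]}A^S$ is an equivalence in $\mathcal{D}(k)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Since $\mathcal{D}(k)$ is stable, (ii) says that the total cofiber of the cube $S\mapsto A^S$ vanishes.

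(i)$\Rightarrow$(ii):
The total cofiber commutes with sifted colimits in $A$, so we may assume that $A=F(t,Y)$ and $x=t$.
It then suffices to treat the associated graded cube of Lemma \ref{lem:filtration}.
This cube is a direct sum over the multidegrees $\mathbf{d}$.
The summand for $\mathbf{d}$ has the value $\TT_{\mathbf{d}}$ at those $S$ that contain $\{i\in[N] : d_i\geq1\}$, and the value $0$ elsewhere.
If some $d_i$ with $i\in[N]$ is zero, this summand is constant in the $i$-th direction, and its total cofiber vanishes.

Suppose that $d_i\geq1$ for all $i\in[N]$. Then the total cofiber is $\TT_{\mathbf{d}}$.
At a point where $p_i$ vanishes, one of the coordinates equals $a_i$.
By Lemma \ref{lem:support}(1), the elements $p_0,\dots,p_N$ have no common zero on the support of $P_n$, where $n$ is the sum of $\mathbf{d}$.
Apply Lemma \ref{lem:operators}(2) with $f=1$.
We obtain $h_i\in\Theta_{\mathbf{d}}$ such that $\sum_ih_ip_i$ is the identity of $\TT_{\mathbf{d}}$.
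The $h_i$ act by simplicial maps, by naturality.
Now \eqref{eq:null} gives $\pi_*\TT_{\mathbf{d}}=0$.

(ii)$\Rightarrow$(i):
Suppose that $\UT_{N+1}\in\V$, and take $A=F(t,y)$ and $x=t$.
The group $\pi_0$ of the total cofiber is the cokernel of
\[ \bigoplus_{i}\pi_0A^{[N]\setminus\{i\}}\longrightarrow\pi_0A^{[N]}. \]
Let $K=k(s_0,\dots,s_N)$, and index matrices by $[N]$.
Map $\pi_0A^{[N]}$ to $\UT_{N+1}\otimes_kK$ by $t\mapsto\diag(s_0,\dots,s_N)$ and $y\mapsto\sum_{j=1}^NE_{j-1,j}$.
The $(0,N)$-entry of the image of
\[ (t-a_0)^{-1}\,y\,(t-a_1)^{-1}\,y\cdots y\,(t-a_N)^{-1} \]
is $\prod_j(s_j-a_j)^{-1}$.
Expand all entries as Laurent series in the variables $s_j-a_j$.
The entries coming from $\pi_0A^{[N]\setminus\{i\}}$ involve no negative power of $s_i-a_i$.
So the coefficient of $\prod_j(s_j-a_j)^{-1}$ in the $(0,N)$-entry is a non-zero functional on the cokernel.
\end{proof}

\subsection{The Structure Sheaf}
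Sheaves with values in an $\infty$-category are understood in the sense of \cite{HTT}: they satisfy descent for covering sieves, and we do not hypercomplete.
For a sheaf of simplicial algebras, $R\Gamma$ denotes the global sections of the associated sheaf with values in $\mathcal{D}(k)$.
For $A\in\sV$, we write $\Spec_N(A)$ for $\Spec_N(\pi_0A)$.

\begin{Thm}\label{thm:main}
The functor $\lambda\mapsto A^{\LL}_\lambda\in\mathcal{D}(k)$ is a sheaf on $\Loc(\pi_0A)^{\op}$ for every $A\in\sV$ if and only if $\UT_{N+1}\notin\V$.
In that case, the spectral space $\Spec_N(A)$ carries a sheaf $\OO_A$ of simplicial $\V$-algebras, functorial in $A$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
	\item $\OO_A(D_\lambda)\simeq A^{\LL}_\lambda$ for every $\lambda$, and $\pi_0\OO_A$ is Coste's structure sheaf of $\pi_0A$.
	\item For each point $I$, the algebra $\pi_0\OO_{A,I}$ is the localization $(\pi_0A)_I$. It is semilocal of length at most $N$.
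	\item The natural map $A\to R\Gamma(\Spec_N(A),\OO_A)$ is an equivalence.
\end{enumerate}
\end{Thm}
\begin{proof}
Consider the basic covering of $\lambda$ given by $x\in\pi_0A^{\LL}_\lambda$.
For an object of the sieve it generates, the non-empty sets $S\subseteq[N]$ such that the object lies over all members indexed by $S$ form a poset with a greatest element.
By cofinality, descent for this sieve is therefore condition (ii) of Theorem \ref{thm:descent} for $(A^{\LL}_\lambda,x)$.
This proves the necessity of $\UT_{N+1}\notin\V$, and it proves descent for the non-empty basic coverings under that hypothesis.
Descent for the empty covering holds because a simplicial algebra with $\pi_0=0$ is zero.
Basic coverings are stable under base change, so descent for them implies descent for the topology they generate \cite[Corollary C.2]{Hoyois}.

Thus $\lambda\mapsto A^{\LL}_\lambda$ is a sheaf with values in $\mathcal{D}(k)$.
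It is then also a sheaf with values in $\sV$, where limits are the connective covers of limits in $\mathcal{D}(k)$.

The site $\Loc(\pi_0A)^{\op}$ is a poset with finite meets.
Its $\infty$-topos of sheaves is therefore $0$-localic \cite[\S6.4.5]{HTT}, and is determined by its subterminal objects.
By Proposition \ref{prop:coste}(1), it is the $\infty$-topos of sheaves on $\Spec_N(A)$, with $\lambda$ corresponding to $D_\lambda$.
Transporting our sheaves along this equivalence gives $\OO_A$ and its associated sheaf of complexes.
Both take the value $A^{\LL}_\lambda$ on $D_\lambda$.
This proves (1) and (3).
The $D_\lambda$ with $\lambda\in I$ form a neighborhood basis of $I$, so $\OO_{A,I}=\varinjlim_{\lambda\in I}A^{\LL}_\lambda$.
Lemmas \ref{lem:universal} and \ref{lem:models} now give (2).

Finally, a map $\alpha\colon A\to B$ induces by pushout a map $\alpha_*\colon\Loc(\pi_0A)\to\Loc(\pi_0B)$ that preserves joins and basic coverings.
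It also induces maps $A^{\LL}_\lambda\to B^{\LL}_{\alpha_*\lambda}$.
These are unique under $A$, up to a contractible space of choices, by Lemma \ref{lem:universal}.
This gives the functoriality.
\end{proof}

\begin{Expl}
Let $\V$ be the variety generated by $M_n(k)$.
It contains $\UT_n$, and it satisfies the Amitsur--Levitzki identity of degree $2n$.
By \eqref{eq:degree}, the theorem applies exactly when $N\geq n$.
So every algebra satisfying the identities of $n\times n$ matrices is represented by a sheaf whose stalks have semilocal $\pi_0$ of length at most $n$.
No finiteness or semiprimeness assumption on the algebra is needed.
\end{Expl}

As in the commutative case, the representation is a duality.
Let $\mathcal{G}$ be the opposite of the $\infty$-category of compact objects of $\sV$.
Declare the maps $A\to A^{\LL}_\lambda$ to be admissible in the sense of Lurie \cite[\S1.2]{DAG}, and give $\mathcal{G}$ the topology generated by the basic coverings.

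\begin{Cor}
If $\UT_{N+1}\notin\V$, then $A\mapsto(\Spec_N(A),\OO_A)$ is a fully faithful functor from $\sV^{\op}$ to $\mathcal{G}$-structured $\infty$-toposes.
\end{Cor}
\begin{proof}
The maps $A\to A^{\LL}_\lambda$ are epimorphisms, closed under pushouts and composition.
A retract of such a map is one of its pushouts, and if $\beta$ and $\gamma\beta$ are such maps then $\gamma$ is a pushout of $\gamma\beta$.
So $\mathcal{G}$ is a geometry.
By \cite[Theorems 2.1.1 and 2.2.12]{DAG}, the global section functor has an adjoint, given by sheafifying $\lambda\mapsto A^{\LL}_\lambda$.
The unit of this adjunction is an equivalence by Theorem \ref{thm:main}.
\end{proof}

\section{Standard Semilocal Contexts}\label{sec:standard}
We now determine when the simplicial structure can be dispensed with.

\begin{Prop}\label{prop:exact}
Suppose that $\DD\notin\V$.
Let $(A,x)$ be in $C\downarrow\sV$, and let $a\in k$.
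Then $\pi_*A[(x-a)^{-1}]^{\LL}$ is the localization of the $E$-module $\pi_*A$ at $g=(l-a)(r-a)$.
In particular, $A^{\LL}_\lambda=A_\lambda$ for every $A\in\V$ and $\lambda\in\Loc(A)$.
\end{Prop}
\begin{proof}
After replacing $x$ by $x-a+a_0$, we may assume that $a=a_0$.
The element $g$ acts invertibly on $\pi_*A^{\{0\}}$.
So it suffices to show that the cofiber of $A\to A^{\{0\}}$ in $\mathcal{D}(E)$ vanishes after inverting $g$.
This condition is stable under sifted colimits, and we may assume that $A=F(t,Y)$ and $x=t$.

By Lemma \ref{lem:filtration}, the cofiber is filtered by sums of the $\TT_{\mathbf{d}}(M_*,M_0)$ with $d_0\geq1$.
On such a piece, $g$ acts as $f=(L-a)(R-a)\in\Theta_{\mathbf{d}}$.
At a point of the support of $P_n$ where $p_0$ vanishes, some coordinate equals $a$, so $f$ vanishes by Lemma \ref{lem:support}(2).
Lemma \ref{lem:operators}(2) gives $f^\nu=hp_0$ on $\TT_{\mathbf{d}}$ for some $h$ and $\nu$.
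By \eqref{eq:null}, $g$ is nilpotent on $\pi_*\TT_{\mathbf{d}}$, as required.

The last assertion follows by induction on the number of inverted elements.
\end{proof}

\begin{Thm}\label{thm:standard}
The $N$-th semilocal context is standard if and only if $\V$ contains neither $\UT_{N+1}$ nor $\DD$.
\end{Thm}
\begin{proof}
Suppose that $\V$ contains neither algebra, and let $A\in\V$.
By Theorem \ref{thm:main} and Proposition \ref{prop:exact}, the functor $\lambda\mapsto A_\lambda$ is a sheaf with values in $\mathcal{D}(k)$.
Its values are discrete, so it is a sheaf of sets.
Proposition \ref{prop:coste}(4) shows that the context is standard.

Conversely, suppose that the context is standard.
Then each algebra embeds in the product of its stalks.
An algebra with a smallest non-zero ideal therefore embeds in one stalk.
By Lemma \ref{lem:models}, it has no $N+1$ non-zero orthogonal idempotents.
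This excludes $\UT_{N+1}$, whose smallest non-zero ideal is spanned by the upper right matrix unit.

Assume that $\DD\in\V$.
Take the subalgebra of $\DD^N$ consisting of the tuples whose members have the same $(1,1)$-entry.
Divide it by the ideal of tuples $(c_1E_{13},\dots,c_NE_{13})$ with $\sum c_j=0$.
The quotient $B\in\V$ has a basis
\[ e_0,\quad z,\quad e_j,\ u_j,\ v_j\quad(1\leq j\leq N), \]
where $e_0,\dots,e_N$ are orthogonal idempotents with sum $1$, and $u_jv_j=z$ for every $j$.
The non-zero spaces $e_iBe_j$ are
\[ e_0Be_0=ke_0+kz,\qquad e_0Be_j=ku_j,\qquad e_jBe_0=kv_j,\qquad e_jBe_j=ke_j. \]
Any non-zero element of one of these spaces generates an ideal containing $z$.
So $kz$ is the smallest non-zero ideal of $B$, which is a contradiction.
\end{proof}

\begin{Expl}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
	\item If $\UT_2\notin\V$, then $\DD\notin\V$, since $\UT_2$ is a quotient of $\DD$.
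	So the first semilocal context is standard.
	This recovers the Zariski representation, and the representation of nilpotent thickenings used in \cite{Kap}.
	\item The variety defined by $[x,y][z,w]=0$ contains $\UT_2$.
	It does not contain $\DD$, where $[e_0,u][e_1,v]=uv\neq0$, and hence it does not contain $\UT_3$.
	Its second semilocal context is standard.
	Thus each of its algebras is the algebra of global sections of an ordinary sheaf whose stalks have at most two maximal ideals.
	\item If $M_2(k)\in\V$, then $\DD\in\V$, by Lemma \ref{lem:detect}(2) applied to $sE_{12},sE_{21}\in M_2(k[s])$.
	No semilocal context is then standard.
	The element $z$ in the proof above vanishes in every stalk of $\pi_0\OO_B$, although it is non-zero in $R\Gamma(\OO_B)\simeq B$ when $\UT_{N+1}\notin\V$.
\end{enumerate}
\end{Expl}

\section{Varieties Without Identities}\label{sec:nogo}
The obstruction in this section makes no assumption on the spectra of commutative algebras, and it does not require a sheaf representation.

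\begin{Def}
A \textbf{spectrum functor} on $\V$ is a functor $X$ from $\V^{\op}$ to topological spaces with a sheaf of algebras, together with natural homomorphisms $A\to\Gamma(X(A))$, such that:
\begin{enumerate}[label=(\alph*)]
	\item for every point $p\in X(A)$, the map $A\to\OO_{X(A),p}$ is an epimorphism of algebras;
	\item if $A\neq0$, then some stalk of $X(A)$ is non-zero.
\end{enumerate}
It is \textbf{trivial} if, for every $A\neq0$, the map $A\to\OO_{X(A),p}$ is an isomorphism for some $p$.
\end{Def}

A construction with sheaves of simplicial algebras falls under this definition by taking $\pi_0$.

\begin{Thm}\label{thm:nogo}
Every spectrum functor on the variety of all algebras is trivial.
\end{Thm}
\begin{proof}
Let $A\neq0$, and let $M$ be the direct sum of a set of representatives of the finitely presented left $A$-modules.
Choose a vector space $W$ of infinite dimension $\kappa\geq\dim_kM$.
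The quotient $B$ of $\End_k(M\otimes_kW)$ by the ideal of operators of rank less than $\kappa$ is a simple algebra.
The map $f\mapsto f\otimes1$ embeds $\End_k(M)$ in $B$.
The action of $A$ on $M$ thus gives a homomorphism $A\to B$.
Since $M$ is isomorphic to a left ideal of $\End_k(M)$, it embeds in $B$ as a left $A$-module.

Choose $q\in X(B)$ with non-zero stalk $B'$.
Let $p\in X(A)$ be its image, and let $A'$ be the stalk at $p$.
By naturality, $A\to B\to B'$ factors through $A'$, and $B\to B'$ is injective because $B$ is simple.
So $M$ embeds in an $A'$-module, and hence $M\to A'\otimes_AM$ is injective.
Passing to direct summands and filtered colimits, we see that $M'\to A'\otimes_AM'$ is injective for every left $A$-module $M'$.

Taking $M'=A$ shows that $A\to A'$ is injective.
Since it is an epimorphism, we have $A'\otimes_AA'=A'$, and so $A'\otimes_A(A'/A)=0$.
Taking $M'=A'/A$ gives $A'=A$.
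\end{proof}

We can now state the dichotomy.

\begin{Thm}\label{thm:dichotomy}
For a variety $\V$ of algebras over an infinite field, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
	\item $\V$ satisfies a non-zero polynomial identity.
	\item For some $N$, the derived localizations of every $A\in\sV$ form a sheaf $\OO_A$ on $\Spec_N(A)$ with $R\Gamma(\Spec_N(A),\OO_A)\simeq A$.
	\item There is a spatial Coste context $(T_\V,T,\Lambda)$ for which every non-zero algebra has a non-zero stalk, and some non-zero algebra is not a $T$-model.
\end{enumerate}
\end{Thm}
\begin{proof}
(i)$\Rightarrow$(ii): Combine \eqref{eq:degree} with Theorem \ref{thm:main}.

(ii)$\Rightarrow$(iii): Take the $N$-th semilocal context.
If $A\neq0$, then $\Spec_N(A)$ is non-empty by (ii), and its stalks are non-zero by the axioms.
The algebra $k^{N+1}$ is not a $T_N$-model.

(iii)$\Rightarrow$(i): Suppose that $\V$ is the variety of all algebras.
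The maps $A\to A_I$ are filtered colimits of epimorphisms, so the given context defines a spectrum functor.
By Theorem \ref{thm:nogo}, every non-zero algebra is isomorphic to one of its stalks, and hence is a $T$-model.
This contradicts (iii).
\end{proof}

\begin{Rmk}
We have used that $k$ is infinite both to choose the scalars $a_i$ and to grade the free algebras.
We do not treat finite fields or varieties of rings over $\mathbb{Z}$.
We also do not claim that the semilocal contexts are the finest ones with a sheaf representation.
Theorem \ref{thm:main} is sharp within this family of contexts.
\end{Rmk}

\end{document}
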